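\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{pro}{Proposition}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theo}[pro]{Theorem}
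\newtheorem{defi}[pro]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\allowdisplaybreaks

\title{Set-valued dual processes and strong stationary times on every compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An elliptic diffusion on a manifold is intertwined with a domain moving by a stochastic mean curvature flow. Outside symmetric situations, this dual process was defined only before its first singularity, and so could not be followed until it covers the manifold. We construct it for all times on every compact manifold, from any point and from any set of positive volume, and we prove that its law is unique. We couple it with the diffusion and show that its covering time is a strong stationary time. This solves a problem of Arnaudon, Coulibaly-Pasquier and Miclo. Under a positive lower bound on the Ricci curvature, the covering time is stochastically smaller than that of the sphere.
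\end{abstract}

{\small
\noindent\textbf{Keywords:} intertwining, dual process, strong stationary time, stochastic mean curvature flow, sets of finite perimeter, Pitman's theorem.

\noindent\textbf{MSC2020:} primary: 58J65, secondary: 60J60, 60H15, 53E10.
}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $n\ge2$. Let $X$ be the diffusion with generator $L=\Delta+b\cdot\nabla$, where $b$ is a smooth vector field. Every elliptic diffusion with smooth coefficients has this form for some metric. Its invariant probability $\mu$ has a smooth positive density $w$ with respect to the Riemannian volume.

A \emph{strong stationary time} \cite{AD} is a finite stopping time $\tau$, for $X$ and some independent randomness, such that $X_\tau$ has law $\mu$ and is independent of $\tau$. It controls the separation discrepancy:
\begin{equation}\label{sep}
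\fs(\cL(X_t),\mu):=\esssup_\mu\Big(1-\frac{d\cL(X_t)}{d\mu}\Big)\le\PP[\tau>t].
\end{equation}
An abstract such time is given by Doeblin's condition, but it carries no information on $M$. The method of Diaconis and Fill \cite{DF} is to grow a random set $D_t$ inside which $X_t$ is already at equilibrium, that is, has law
$$\Lambda(D_t,\cdot):=\mu(\,\cdot\cap D_t)/\mu(D_t),$$
and to wait until $D_t=M$. Recently, Coulibaly-Pasquier \cite{CP} obtained the separation profile of spheres and projective spaces in this way. There $D_t$ is a ball, and everything is read from the law of its covering time.

The candidate dual process on a general manifold was found by Coulibaly-Pasquier and Miclo \cite{CPM}. Write $\sigma_D$ for the surface measure of $\partial D$ weighted by $w$, and $p(D)$ for its total mass. For $L=\Delta$, the boundary of $D_t$ moves in the outward normal direction by
\begin{equation}\label{geom}
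\sqrt2\,dW_t+\Big(2\frac{p(D_t)}{\mu(D_t)}-H_{\partial D_t}\Big)dt,
\end{equation}
where $W$ is a real Brownian motion and $H$ is the mean curvature. For general $L$ there is an additional first order term. By the formulas of It\^o and Stokes, a smooth solution satisfies equation \eqref{dual} below, see \cite{CPM} and \cite[Section 2]{ACM}. This equation makes sense for sets of finite perimeter, with $\sigma_D$ carried by the reduced boundary, and we take it as the definition.

Let $\cD$ be the Polish space of Borel subsets of $M$ modulo null sets, with the distance $\mu(D\sd D')$. Let $\cD_+=\cD\setminus\{\emptyset\}$.

\begin{defi}\label{defdual}
A dual process is a continuous $\cD_+$-valued process $(D_t)$, adapted to a filtration in which $W$ is a Brownian motion, such that $t\mapsto p(D_t)^2$ is a.s.\ locally integrable and, for all $f\in C^\infty(M)$,
\begin{equation}\label{dual}
d\int_{D_t}f\,d\mu=\Big(\int_{D_t}Lf\,d\mu\Big)dt+\sigma_{D_t}(f)\Big(\sqrt2\,dW_t+2\frac{p(D_t)}{\mu(D_t)}\,dt\Big).
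\end{equation}
It starts from a point $x$ if these conditions hold on the time interval $(0,\infty)$ and a.s.\ $\Lambda(D_t,\cdot)\to\delta_x$ weakly as $t\downarrow0$. We then put $D_0=\{x\}$ and $\Lambda(\{x\},\cdot)=\delta_x$.
\end{defi}

In \cite{CPM}, equation \eqref{geom} is solved up to a positive stopping time which precedes the singularities. On this interval the volume is a time-changed Bessel $3$ process, which extends Pitman's theorem \cite{Pit}. Conjecture 6 of \cite{CPM}, as formulated in \cite{ACM}, states that the dual process can always be coupled with the diffusion. Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM} proved this for Brownian motion, as long as the boundary stays regular and away from its skeleton. They point out in their introduction that the dual process is not defined up to its absorption, except in symmetric settings. They leave open the resulting construction of strong stationary times on compact manifolds, which is the motivation of their work, and they ask how Ricci bounds would enter the estimates.

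Solutions for all times were known when the evolution is finite dimensional. This covers one-dimensional diffusions \cite{FL,Mic}, and balls in rotationally symmetric or harmonic manifolds \cite{ACMs,ACMr,BC,CP}. The only other case we know of is that of planar strictly convex sets having the symmetries of a regular $k$-gon, $k\ge7$ \cite{ACMp}. In flat space, the stochastic viscosity solutions of Lions and Souganidis \cite{LS} define a level set evolution for all times, see the discussion in \cite[Section 1.3]{ACMp}. To our knowledge it had not been shown to satisfy the intertwining relation after a singularity.

Our aim is to carry out the construction used in \cite{CP} without any symmetry. As in \cite{CPM}, a change of probability removes the term $2p/\mu$. We then follow all the level sets of a function $u$ at once, as in \cite{ES,CGG}. With the noise intensity $\sqrt2$, the It\^o correction completes the mean curvature operator into the Laplacian. For $L=\Delta$ the level set equation becomes
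$$du=\Delta u\,dt+\sqrt2\,|\nabla u|\,dB_t,$$
which can be solved by energy estimates, whatever happens to the level sets. Energy methods were used for stochastic mean curvature flows of graphs in \cite{EvR,DHR}.

Three difficulties remain. Boundary could be hidden when passing from functions to a single set, and we exclude this with the sharp constant in an inequality of Ledoux \cite{Led}. Weak solutions could be non-unique, and we compare any two of them by pairing one with the complement of the other through the heat kernel. Such heat contents are familiar from \cite{Led,EO}. Finally, there could be several ways to leave a point, and we show by isoperimetry that the set must leave it as a ball.

Section \ref{sec2} constructs the flow without the term $2p/\mu$ (Theorem \ref{flow}) and shows that it consists of compact sets (Proposition \ref{closed}). Section \ref{sec3} deals in turn with the intertwining, the covering time, the start from a point and the coupling. Together they give the following result, in which $I(v)=\inf\{p(D):\mu(D)=v\}$ is the isoperimetric profile.

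\begin{theo}\label{main}
Let $D_0$ be a point of $M$ or a Borel set of positive measure.
\begin{enumerate}
\item There is a dual process $(D_t)_{t\ge0}$ starting from $D_0$. It is Markovian and unique in law.
\item Almost surely, for all $t>0$, $D_t$ is represented by a compact set which is the closure of its interior and whose boundary has measure zero.
\item It can be coupled with an $L$-diffusion $X$, Markovian in the joint filtration, in such a way that for every finite stopping time $T$ of $(D_t)$,
$$\cL(X_T\mid D_{[0,T]})=\Lambda(D_T,\cdot).$$
\item The covering time $\tau=\inf\{t:D_t=M\}$ is a strong stationary time for $X$. Up to time $\tau$, the volume $\mu(D_t)$ is a time-changed Bessel $3$ process, and
$$\EE[\tau]\le\int_0^1\frac{v(1-v)}{I(v)^2}\,dv<\infty .$$
\item If $L=\Delta$ and $\Ric\ge n-1$, then $\PP[\tau>t]\le\PP[\tau_{\mathbb S^n}>t]$ for all $t\ge0$, where $\tau_{\mathbb S^n}$ is the covering time of the unit sphere starting from a point.
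\end{enumerate}
\end{theo}

The smooth evolution of \cite{CPM} is an initial piece of this process (Remark \ref{smooth}). Hence item 3 also proves the coupling conjecture for all elliptic diffusions on compact manifolds.

\section{The stochastic mean curvature flow beyond singularities}\label{sec2}

\subsection{Notation and classical estimates}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\mu)$. Let $\dive_\mu Z=w^{-1}\dive(wZ)$ and $A=\dive_\mu\nabla$. The invariance of $\mu$ means that
$$L=A+\beta\cdot\nabla\qquad\text{with}\qquad\dive_\mu\beta=0 .$$
The adjoint of $L$ is $L^*=A-\beta\cdot\nabla$. Put $P_t=e^{tL}$, $P_t^*=e^{tL^*}$ and $S_t=e^{tA}$. We let $S_t$ act on measures through its symmetric kernel with respect to $\mu$. Let $(e_k)$ be an orthonormal basis with $Ae_k=-\lambda_ke_k$ and $\lambda_k$ nondecreasing.

For sets of finite perimeter we refer to \cite{AFP,MPPP}. We put $p(D)=\infty$ for the other sets. We use the lower semicontinuity of the total variation, the compactness of $\{p\le R\}$ in $\cD$, and the Gauss--Green bound
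\begin{equation}\label{GG}
\Big|\int_D\dive_\mu Z\,d\mu\Big|\le\sigma_D(|Z|).
\end{equation}

There is a constant $C\ge1$, depending only on $(M,L)$, such that for $0<\e\le1$, smooth $f,g$ and $D$ of finite perimeter,
\begin{align}
\|\Hess f\|^2&\le\|Af\|^2+C\|\nabla f\|^2,\label{boch}\\
|\la Af,\beta\cdot\nabla g\ra+\la\beta\cdot\nabla f,Ag\ra|&\le C\la|\nabla f|,|\nabla g|\ra,\label{comm}\\
|\nabla S_\e\un_D|&\le e^{C\e}S_\e\sigma_D,\label{G1}\\
|\nabla S_\e\un_D|&\le C\e^{-1/2}\,q\sqrt{\ln(1/q)},\qquad q=S_\e\un_D,\label{G2}\\
\|\nabla P_\e f\|_\infty&\le e^{C\e}(\pi\e)^{-1/2}\|f\|_\infty.\label{G3}
\end{align}
Inequality \eqref{boch} is Bochner's formula. In \eqref{comm}, an integration by parts shows that the sum equals $-\int(\nabla\beta+\nabla\beta^T)(\nabla f,\nabla g)\,d\mu$. Inequality \eqref{G1} is the strong gradient bound of Bakry and \'Emery, extended to $\un_D$ by strict approximation. Inequality \eqref{G2} follows from the reverse local logarithmic Sobolev inequality. For these two, see \cite[Chapters 3 and 5]{BGL}.

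The constant in \eqref{G3} will matter. Bismut's formula \cite{EL} writes a unit directional derivative of $P_\e f$ as $(\sqrt2\,\e)^{-1}\EE[f(X_\e)\xi_\e]$. Here $\xi$ is a continuous martingale starting from $0$ whose bracket at time $\e$ is at most $\e e^{2C\e}$. Writing $\xi$ as a time-changed Brownian motion gives $\EE|\xi_\e|\le e^{C\e}\sqrt{2\e/\pi}$, hence \eqref{G3}.

Finally, let $\supp D$ be the support of $\un_D\mu$. Let $\dist(D,E)$ be the distance between $\supp D$ and $\supp E$, infinite if one of them is empty. Varadhan's formula \cite{Var} is uniform on $M\times M$, and so
\begin{equation}\label{var}
\lim_{\e\downarrow0}4\e\ln\la S_\e\un_D,\un_E\ra=-\dist(D,E)^2 .
\end{equation}

\subsection{Comparison of two solutions}

Let $B$ be a real Brownian motion in a filtration $(\cF_t)$, let $\zeta\le\infty$ be a stopping time, and let $a\ge0$. A \emph{flow of speed $a$ up to $\zeta$} is a continuous adapted $\cD$-valued process $(D_t)$ such that $\int_0^{t\wedge\zeta}p(D_s)^2ds<\infty$ for all $t$ and such that $\chi_t=\un_{D_t}$ satisfies, up to time $\zeta$,
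\begin{equation}\label{free}
d\la\chi_t,f\ra=\la\chi_t,Lf\ra\,dt+\sigma_{D_t}(f)\,(\sqrt2\,dB_t+a\,dt),\qquad f\in C^\infty(M).
\end{equation}
Unless otherwise stated, $a=0$ and $\zeta=\infty$. The complement of a flow is then a flow driven by $-B$, because $\mu(Lf)=0$. Put $\kappa=3C$.

\begin{lem}\label{key}
Let $(D_t)$ and $(D_t')$ be flows of speeds $0$ and $a$ up to $\zeta$, driven by the same $B$. Let $t\mapsto\e_t\in(0,1/\kappa]$ be a deterministic $C^1$ function. Up to time $\zeta$,
$$N_t=\la S_{\e_t}\un_{D_t},1-\un_{D_t'}\ra$$
is the sum of a local martingale and of an absolutely continuous process whose derivative is at most
$$\sigma_{D_t'}\Big(|\dot\e_t+\kappa\e_t|\,|\nabla S_{\e_t}\un_{D_t}|-a\,S_{\e_t}\un_{D_t}\Big).$$
\end{lem}

\begin{proof}
We drop the index $t$ and write $\chi=\un_D$, $\psi=1-\un_{D'}$, $\sigma=\sigma_D$ and $\sigma'=\sigma_{D'}$. Apply It\^o's formula to each term of
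$$N=\sum_ke^{-\e\lambda_k}\la\chi,e_k\ra\la\psi,e_k\ra .$$
The resulting series converge, since $\|e_k\|_{C^2}$ grows polynomially in $\lambda_k$ and both perimeters are locally square integrable in time. The drift of $N$ is
\begin{equation}\label{drift}
(2+\dot\e)\la AS_\e\chi,\psi\ra+K-2J-a\,\sigma'(S_\e\chi),
\end{equation}
where
$$J=\sigma'(S_\e\sigma),\qquad K=\la\chi,\beta\cdot\nabla S_\e\psi\ra+\la\psi,\beta\cdot\nabla S_\e\chi\ra .$$
The term $-2J$ is the covariation of the two noises. By \eqref{GG} and \eqref{G1},
\begin{equation}\label{AJ}
|\la AS_\e\chi,\psi\ra|\le\sigma'(|\nabla S_\e\chi|)\le e^{C\e}J .
\end{equation}

To bound $K$, put $f=S_s\chi$, $g=S_{\e-s}\psi$ and $G(s)=\la f,\beta\cdot\nabla g\ra=-\la\beta\cdot\nabla f,g\ra$ for $0<s<\e$. Then $K=G(0+)-G(\e-)$ and $G'(s)=\la Af,\beta\cdot\nabla g\ra+\la\beta\cdot\nabla f,Ag\ra$. By \eqref{comm} and \eqref{G1},
$$|G'(s)|\le Ce^{C\e}\la S_s\sigma,S_{\e-s}\sigma'\ra=Ce^{C\e}J .$$
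Hence $|K|\le C\e e^{C\e}J$, and
$$(2-\kappa\e)\la AS_\e\chi,\psi\ra+K-2J\le\big(2(1-C\e)e^{C\e}-2\big)J\le0 .$$
What remains of \eqref{drift} is $(\dot\e+\kappa\e)\la AS_\e\chi,\psi\ra-a\,\sigma'(S_\e\chi)$. The first inequality of \eqref{AJ} concludes the proof.
\end{proof}

\begin{cor}\label{contr}
For two flows of speed $0$ up to $\zeta$, driven by the same $B$, the process $\mu(D_{t\wedge\zeta}\setminus D'_{t\wedge\zeta})$ is a supermartingale. In particular, two such flows with the same initial set coincide up to $\zeta$.
\end{cor}

\begin{proof}
With $\e_t=\eta e^{-\kappa t}$, the process $N_{t\wedge\zeta}$ is a bounded supermartingale. Let $\eta\downarrow0$.
\end{proof}

\subsection{The level set equation}

We now consider
\begin{equation}\label{level}
du_t=L^*u_t\,dt+\sqrt2\,|\nabla u_t|\,dB_t .
\end{equation}
A solution is an adapted process, continuous in $L^2(\mu)$, which belongs to $L^2(\Omega\times[0,T];H^1)$ for all $T$ and satisfies \eqref{level} in $H^{-1}$.

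We recall the It\^o formula of Krylov and Rozovskii \cite{KR}. Let $u\in L^2(\Omega\times[0,T];H^1)$ and $g\in L^2(\Omega\times[0,T];L^2)$ be progressively measurable. Assume that $du=L^*u\,dt+\sqrt2g\,dB$, with $u_0\in L^2$ deterministic. Then $u$ has a version continuous in $L^2$, and
\begin{equation}\label{ito}
\|u_t\|^2-2\int_0^t\big(\|g_s\|^2-\|\nabla u_s\|^2\big)ds\quad\text{is a martingale.}
\end{equation}

\begin{pro}\label{H1}
For every $u_0\in H^1$, equation \eqref{level} has a unique solution, and it is adapted to $B$. If $u$ and $v$ are solutions, then $\|u_t-v_t\|^2$ is a supermartingale. If $\varphi\in C^2(\RR)$ is nondecreasing with $\varphi'$ and $\varphi''$ bounded, then $\varphi(u)$ is a solution.
\end{pro}

\begin{proof}
Apply \eqref{ito} to $u-v$. Since $\big||\nabla u|-|\nabla v|\big|\le|\nabla(u-v)|$, we get the supermartingale property, and hence uniqueness.

For existence, let $\Pi_N$ be the orthogonal projection on the first $N$ functions $e_k$. It decreases both $\|f\|$ and $\|\nabla f\|$. The finite dimensional equation
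$$du^N=\Pi_NL^*u^N\,dt+\sqrt2\,\Pi_N|\nabla u^N|\,dB,\qquad u_0^N=\Pi_Nu_0,$$
has Lipschitz coefficients. It\^o's formula gives $\EE\|u_t^N\|^2\le\|u_0\|^2$. Using $|\nabla|\nabla f||\le|\Hess f|$, then \eqref{boch} and \eqref{comm}, it also gives
$$\frac{d}{dt}\EE\|\nabla u^N\|^2\le2\,\EE\Big[-\|Au^N\|^2+\la Au^N,\beta\cdot\nabla u^N\ra+\|\Hess u^N\|^2\Big]\le3C\,\EE\|\nabla u^N\|^2 .$$
Along a subsequence, and for all $T$, we therefore have weak limits $u^N\rightharpoonup u$ in $L^2(\Omega\times[0,T];H^1)$ and $|\nabla u^N|\rightharpoonup g$ in $L^2(\Omega\times[0,T];L^2)$. Testing against each $e_k$ gives $du=L^*u\,dt+\sqrt2g\,dB$. By convexity of the norm, $g\ge|\nabla u|$. By \eqref{ito} and weak lower semicontinuity,
$$2\int_0^T\!\!\int_0^t\EE\big[\|g_s\|^2-\|\nabla u_s\|^2\big]ds\,dt=\int_0^T\EE\|u_t\|^2dt-T\|u_0\|^2\le0 .$$
So $g=|\nabla u|$, and $u$ is a solution.

For the last assertion, put $u^\e=S_\e u$. For each $x$, the process $u^\e_t(x)$ is a real semimartingale. Apply It\^o's formula to $\varphi(u_t^\e(x))$ and integrate against a smooth $f$:
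\begin{align*}
d\la\varphi(u^\e),f\ra={}&-\la\varphi'(u^\e)\nabla u^\e,\nabla f\ra\,dt-\la\varphi'(u^\e)S_\e(\beta\cdot\nabla u),f\ra\,dt\\
&+\big\la\varphi''(u^\e)\big((S_\e|\nabla u|)^2-|\nabla u^\e|^2\big),f\big\ra\,dt+\sqrt2\,\la\varphi'(u^\e)S_\e|\nabla u|,f\ra\,dB .
\end{align*}
As $\e\downarrow0$, $u^\e\to u$ in $L^2(\Omega\times[0,T];H^1)$, and $S_\e h\to h$ for every $h\in L^2(\Omega\times[0,T];L^2)$. So the third term vanishes in the limit and the others converge. Since $\varphi'(u)|\nabla u|=|\nabla\varphi(u)|$, we obtain \eqref{level} for $\varphi(u)$.
\end{proof}

\subsection{The flow of an arbitrary set}

\begin{theo}\label{flow}
For every $D\in\cD$ there is a unique flow $D_t=\Phi_t(D;B)$ starting from $D$. It is adapted to $B$ and strong Markov. For $s\le t$ and $f\in L^2(\mu)$,
\begin{equation}\label{mean}
\EE[\la\chi_t,f\ra\mid\cF_s]=\la\chi_s,P_{t-s}f\ra .
\end{equation}
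\end{theo}

\begin{proof}
Uniqueness is Corollary \ref{contr}.

\emph{Step 1: a set-valued limit.} Let $v^k$ solve \eqref{level} with $v^k_0=S_{1/k}\un_D$. By Proposition \ref{H1} and the maximal inequality, $v^k$ converges in $L^2(\mu)$, uniformly in time and in probability, to a continuous adapted process $\chi$. Moreover $\sup_t\EE\|v_t^k-\chi_t\|^2\to0$.

Choose $\varphi$ as in Proposition \ref{H1} whose only fixed points are $0$ and $1$. The solutions $\varphi(v^k)$ also have initial values converging to $\un_D$, so they have the same limit. Thus $\varphi(\chi_t)=\chi_t$, that is, $\chi_t=\un_{D_t}$ for some $D_t\in\cD$.

\emph{Step 2: the limit equation.} For smooth $f$, the variables
$$\sqrt2\int_0^T\la|\nabla v_t^k|,f\ra\,dB_t=\la v_T^k-v_0^k,f\ra-\int_0^T\la v_t^k,Lf\ra\,dt$$
converge in $L^2(\Omega)$. So $\la|\nabla v^k|,f\ra$ converges in $L^2(\Omega\times[0,T])$. Use this for a countable family of functions $f$ which contains $1$ and is dense in $C(M)$. Along a subsequence, for almost every $(\omega,t)$, we have $v_t^k\to\chi_t$ in $L^2$ and the measures $|\nabla v_t^k|\mu$ converge weakly to a finite measure $m_t$. By lower semicontinuity, $D_t$ has finite perimeter and $\sigma_{D_t}\le m_t$. In the limit,
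$$d\la\chi_t,f\ra=\la\chi_t,Lf\ra\,dt+\sqrt2\,m_t(f)\,dB_t,\qquad m_\cdot(1)\in L^2(\Omega\times[0,T]).$$
By expansion on $(e_k)$, this extends to smooth time-dependent test functions. The choice $f_s=P_{t-s}f$ gives \eqref{mean}.

\emph{Step 3: no boundary is hidden.} It remains to prove that $m_t=\sigma_{D_t}$, for which it is enough to compare the total masses. Put $V_t=\mu(D_t)$. We estimate $\EE|V_{t+h}-V_t|$ in two ways.

The squared norm of $V_{t+h}-V_t-\sqrt2\,m_t(1)(B_{t+h}-B_t)$ in $L^2(\Omega\times[0,T])$ is
$$2\int_0^h\!\!\int_0^T\EE|m_{t+s}(1)-m_t(1)|^2\,dt\,ds=o(h),$$
by continuity of translations. Since $\EE|B_h|=\sqrt{2h/\pi}$, this gives
\begin{equation}\label{lower}
\int_0^T\EE|V_{t+h}-V_t|\,dt=2\sqrt{h/\pi}\int_0^T\EE[m_t(1)]\,dt+o(\sqrt h).
\end{equation}

On the other hand, $\|g-\chi_t\|_{L^1}=V_t+\la g,1-2\chi_t\ra$ whenever $0\le g\le1$. This is affine in $g$, so \eqref{mean} gives
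$$\EE|V_{t+h}-V_t|\le\EE\|\chi_{t+h}-\chi_t\|_{L^1}=\EE\|P_h^*\chi_t-\chi_t\|_{L^1}.$$
We now argue as in \cite{Led}. Let $f$ be smooth with $|f|\le1$. Since $Lg=\dive_\mu(\nabla g+g\beta)$, the bounds \eqref{GG} and \eqref{G3} give
$$\la P_h^*\chi_t-\chi_t,f\ra=\int_0^h\la\chi_t,LP_sf\ra\,ds\le p(D_t)\int_0^h\Big(\frac{e^{Cs}}{\sqrt{\pi s}}+\|\beta\|_\infty\Big)ds .$$
Therefore
$$\int_0^T\EE|V_{t+h}-V_t|\,dt\le\Big(2\sqrt{h/\pi}+O(h)\Big)\int_0^T\EE[p(D_t)]\,dt .$$
The leading constant is the same as in \eqref{lower}. Letting $h\downarrow0$, we get $\int_0^T\EE[m_t(1)-p(D_t)]\,dt\le0$. Hence $m_t=\sigma_{D_t}$ almost everywhere, and $(D_t)$ is a flow.

\emph{Step 4: the Markov property.} Let $T$ be a finite stopping time. Then $(D_{T+t})$ is a flow driven by $B^T=B_{T+\cdot}-B_T$. For a fixed $D'\in\cD$, the process $\Phi(D';B^T)$ is independent of $\cF_T$, and Corollary \ref{contr} gives
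\begin{equation}\label{feller}
\PP\Big[\sup_t\mu\big(D_{T+t}\sd\Phi_t(D';B^T)\big)>\delta\ \Big|\ \cF_T\Big]\le\frac{\mu(D_T\sd D')}{\delta}.
\end{equation}
For $T=0$, this shows that the law $\PP_D$ of $\Phi(D;B)$ is continuous in $D$. Letting $D'$ run through a countable dense set, we then see that the law of $(D_{T+t})$ given $\cF_T$ is $\PP_{D_T}$.
\end{proof}

The volume $V_t$ is a martingale in $[0,1]$ with bracket $2\int_0^tp(D_s)^2ds$. So $\emptyset$ and $M$ are absorbing, and $2\,\EE\int_0^\infty p(D_t)^2dt\le1$.

By the Cameron--Martin theorem, replacing $B_t$ by $B_t+at/\sqrt2$ in $\Phi$ gives a flow of speed $a$. By the Cauchy--Schwarz inequality, its perimeter belongs to $L^1(\Omega\times[0,T])$ for all $T$.

\subsection{The flow consists of compact sets}

\begin{lem}\label{avoid}
Let $(D_t)$ and $(D_t')$ be the flows of speeds $0$ and $a$ just constructed, with $\dist(D_0,M\setminus D_0')\ge\ell_0>0$. Then a.s., for all $t\ge0$,
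$$\dist(D_t,M\setminus D_t')\ge\ell_t:=e^{-\kappa t/2}\Big(\ell_0+\frac{at}{2C}\Big).$$
\end{lem}

\begin{proof}
Use Lemma \ref{key} with $\e_t=\eta\ell_t^2$ and $\eta\in(0,1]$ small. We have $0\le\dot\e_t+\kappa\e_t\le(a/C)\sqrt{\eta\e_t}$. By \eqref{G2}, the function integrated against $\sigma_{D_t'}$ is at most
$$a\,q\Big(\sqrt{\eta\ln(1/q)}-1\Big)\le a\,e^{-1/\eta}.$$
Indeed, the left side is nonpositive unless $y=\ln(1/q)>1/\eta$, and $e^{-y}\sqrt{\eta y}$ decreases on $[1/\eta,\infty)$. For fixed $t$, formula \eqref{var} now gives
$$\EE[N_t]\le N_0+a\,e^{-1/\eta}\,\EE\int_0^tp(D_s')\,ds\le\exp\Big(-\frac{1-o(1)}{4\eta}\Big).$$
By the Borel--Cantelli lemma, $\limsup4\eta\ln N_t\le-1$ a.s.\ along $\eta=1/k$. By \eqref{var} again, this limit equals $-\dist(D_t,M\setminus D_t')^2/\ell_t^2$. So the claim holds at rational times. It extends to all times because $\dist$ is upper semicontinuous on $\cD\times\cD$.
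\end{proof}

\begin{pro}\label{closed}
For every initial set, a.s.\ for all $t>0$, the compact set $\supp D_t$ represents $D_t$, is the closure of its interior, and has a boundary of measure zero.
\end{pro}

\begin{proof}
Say that $D\in\cD$ is closed if $\mu(\supp D)=\mu(D)$. Let $D^\delta$ be the open $\delta$-neighborhood of $\supp D$. It is the set of $x$ such that the ball $\BB(x,\delta)$ meets $D$ in positive measure. By Fatou's lemma, $D\mapsto\mu(D^\delta)$ is lower semicontinuous on $\cD$.

Assume first that $D_0$ is closed. Apply Lemma \ref{avoid} with $a=0$ and $D_0'=D_0^\delta$. We get $\mu(\supp D_t\setminus D_t)\le\mu(D_t'\setminus D_t)$ for all $t$. By \eqref{feller}, the supremum over $t$ of the right side tends to $0$ in probability with $\delta$. So a closed set stays closed at all times.

Still with $D_0$ closed, fix $t\in(0,1]$ and $\delta>0$. Apply the lemma with $a=2Ce^{\kappa/2}\delta/t$ and $D_0'=D_0^{\ell_0}$. Then $D_t^\delta\subset D_t'$ up to a null set. The laws of $B_s$ and $B_s+as/\sqrt2$, $s\le t$, are at total variation distance at most $a\sqrt t$. Hence $\EE\mu(D_t')\le\mu(D_0')+a\sqrt t$. Letting $\ell_0\downarrow0$, we obtain
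\begin{equation}\label{mink}
\EE\,\mu(D_t^\delta)\le\mu(D_0)+2Ce^{\kappa/2}\,\delta/\sqrt t .
\end{equation}

Closed sets are dense in $\cD$. By \eqref{feller} and lower semicontinuity, \eqref{mink} holds for every $D_0\in\cD$. Since $\EE\mu(D_t)=\mu(D_0)$, letting $\delta\downarrow0$ shows that $D_t$ is a.s.\ closed. By the Markov property at the times $1/k$, it is a.s.\ closed for all $t>0$.

The same holds for the complement. So $F=\supp D_t$ and $F'=\supp(M\setminus D_t)$ cover $M$ and have a null intersection. The open set $M\setminus F'$ is contained in $F$ and has full measure in it. It is therefore dense in $F$, and $\partial F\subset F\cap F'$ is null.
\end{proof}

\section{The dual process and its covering time}\label{sec3}

In this section $V_t=\mu(D_t)$ and $p_t=p(D_t)$.

\subsection{Intertwining}

For $D\in\cD_+$, let $\QQ_D$ be the probability on $C(\RR_+,\cD)$ which has density $V_t/V_0$ with respect to $\PP_D$ on the events prior to $t$, for every $t$. Under $\QQ_D$ the volume never vanishes. Let $(Q_t)$ be the corresponding semigroup on $\cD_+$. For finite chains, this transform links the evolving sets of Morris and Peres \cite{MP} to the dual of \cite{DF}.

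\begin{pro}\label{htr}
For $D\in\cD_+$, $\QQ_D$ is the unique law of a dual process starting from $D$. We have
\begin{equation}\label{inter}
Q_t\Lambda=\Lambda P_t ,
\end{equation}
and $(t,D)\mapsto Q_t(D,\cdot)$ is weakly continuous on $\RR_+\times\cD_+$. If $F$ is bounded and Lipschitz on $\cD^m$, there is a constant $C_F$ such that for all $t_1,\dots,t_m\ge0$ and $D,D'\in\cD_+$,
\begin{equation}\label{stab}
\big|(\QQ_D-\QQ_{D'})[F(D_{t_1},\dots,D_{t_m})]\big|\le C_F\,\frac{\mu(D\sd D')}{\mu(D)} .
\end{equation}
\end{pro}

\begin{proof}
Under $\PP_D$, the processes $\la\chi_t-\chi_0,f\ra-\int_0^t\la\chi_s,Lf\ra ds$ are martingales with joint brackets $2\int_0^t\sigma_{D_s}(f)\sigma_{D_s}(g)ds$. By Girsanov's theorem, subtracting $2\int_0^t\sigma_{D_s}(f)\,p_sV_s^{-1}ds$ gives $\QQ_D$-local martingales $M^f$ with the same brackets. Take an independent Brownian motion $W'$ and put
$$dW=\un_{\{p>0\}}(\sqrt2\,p)^{-1}dM^1+\un_{\{p=0\}}dW' .$$
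Then $W$ is a Brownian motion, and $M^f-\sqrt2\int\sigma_{D_s}(f)\,dW_s$ has zero bracket. This is \eqref{dual}.

Conversely, consider a dual process starting from $D$. Taking $f=1$ in \eqref{dual},
\begin{equation}\label{vol}
dV=\sqrt2\,p\,dW+\frac{2p^2}{V}\,dt,\qquad d\frac1V=-\frac{\sqrt2\,p}{V^2}\,dW .
\end{equation}
Let $\zeta=T\wedge\inf\{t:V_t\le\delta\}$ with $0<\delta<V_0$. Under the probability with density $V_0/V_\zeta$, the process $B=W+\sqrt2\int_0^{\cdot\wedge\zeta}p_sV_s^{-1}ds$ is a Brownian motion, and $(D_t)$ is a flow up to $\zeta$. By Corollary \ref{contr} it equals $\Phi(D;B)$ up to $\zeta$. Going back to the original probability, the process stopped at $\zeta$ has the same law as under $\QQ_D$. Since $V$ is continuous and positive, uniqueness follows by letting $\delta\downarrow0$ and $T\uparrow\infty$.

By \eqref{mean}, $Q_t\Lambda f(D)=\EE\la\chi_t,f\ra/\mu(D)=\Lambda P_tf(D)$, which is \eqref{inter}. The continuity follows from \eqref{feller}. For \eqref{stab}, drive the flows from $D$ and $D'$ by the same $B$, and let $t=\max t_i$. By Corollary \ref{contr}, the two expectations of $V_tF$ differ by at most a constant times $\mu(D\sd D')$. Replacing the normalization $\mu(D')$ by $\mu(D)$ costs at most $\|F\|_\infty|\mu(D)-\mu(D')|/\mu(D)$.
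\end{proof}

By conditioning on the past, uniqueness implies that every dual process is Markovian with semigroup $(Q_t)$ at positive times. Since $\QQ_D$ is absolutely continuous with respect to $\PP_D$ on bounded time intervals, Proposition \ref{closed} applies to every dual process. This gives item 2 of Theorem \ref{main}.

\begin{rem}\label{smooth}
A solution of \eqref{dual} given up to a stopping time $\zeta$, with $D_\zeta\in\cD_+$, can be continued with the law $\QQ_{D_\zeta}$. The result is a dual process, so its law is $\QQ_{D_0}$. In this sense the smooth evolutions of \cite{CPM,ACM} are initial pieces of ours.

These smooth evolutions are continuous for the Hausdorff distance. This cannot be required for all times. On $\mathbb S^n$, start from two small antipodal caps of different radii. Under $\PP_{D_0}$ both radii solve $dr=\sqrt2\,dB-(n-1)\cot r\,dt$, so their difference increases. With positive probability under $\PP_{D_0}$, hence under $\QQ_{D_0}$, the smaller cap vanishes before the two meet. At that time the compact set jumps.
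\end{rem}

\subsection{Covering time of the dual process}

Recall that on a compact connected manifold, $I(v)\ge c\min(v,1-v)^{1-1/n}$ for some $c>0$. The time change below is the one of \cite{CPM}, which can now be run up to $\tau$.

\begin{pro}\label{pitman}
Consider a dual process starting from a set or a point, and put $\theta_t=2\int_0^tp_s^2ds$. Then $\EE[\theta_\infty]\le1$. On a possibly enlarged space, there is a Bessel $3$ process $R$ starting from $V_0$ such that $V_t=R_{\theta_t}$ for $t\le\tau$. If $T_1$ is the hitting time of $1$ by $R$, then
\begin{equation}\label{tau}
\tau\le\int_0^{T_1}\frac{d\theta}{2I(R_\theta)^2},\qquad\EE[\tau]\le\int_0^1\frac{v(1-v)}{I(v)^2}\,dv<\infty .
\end{equation}
Moreover, for $t>0$ and $\delta\in(0,1)$,
\begin{equation}\label{small}
\PP[V_t\le\delta^2]\le\delta+\frac1t\int_0^\delta\frac{v\,dv}{I(v)^2}.
\end{equation}
\end{pro}

\begin{proof}
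Since $V\le1$, localization in \eqref{vol} gives $2\,\EE\int_s^\infty p_t^2V_t^{-1}dt\le1$ for all $s>0$. So $\EE[\theta_\infty]\le1$. When the process starts from a point, $V_t\to0$ as $t\downarrow0$ because $\mu$ has no atom. The bound just obtained shows that the first equation of \eqref{vol} then holds from time $0$.

For $0<t<\tau$ we have $p_t\ge I(V_t)>0$, so $\theta$ is strictly increasing. After this time change, \eqref{vol} becomes $dR=d\gamma+R^{-1}d\theta$ with $\gamma$ a Brownian motion. This is the Bessel $3$ equation. For $t<\tau$ we have $\theta_t<T_1$ and
$$t=\int_0^t\frac{d\theta_s}{2p_s^2}\le\int_0^{\theta_t}\frac{d\theta}{2I(R_\theta)^2}.$$
The mean occupation density of a Bessel $3$ process starting from $0$ and killed at $\ell$ is $2v(1-v/\ell)$. It is smaller for any other starting point. Taking $\ell=1$ gives \eqref{tau}.

Taking $\ell=\delta$ shows that $V$ enters $[\delta,1]$ after a mean time at most $\int_0^\delta vI(v)^{-2}dv$. Since $1/V$ is a supermartingale, $V$ later returns to $\delta^2$ with probability at most $\delta$. This proves \eqref{small}.
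\end{proof}

\subsection{Starting from a point}

\begin{pro}\label{exist}
For every $x\in M$ there is a dual process starting from $x$.
\end{pro}

\begin{proof}
Let $\nu_t^k=Q_t(\BB(x,1/k),\cdot)$. Since $\EE[\theta_\infty]\le1$, for all $j,k\ge1$ there is $t_{j,k}\in[\frac1{2j},\frac1j]$ such that $\nu^k_{t_{j,k}}(p^2)\le j$. The sets $\{D:p(D)\le R,\ \mu(D)\ge\delta\}$ are compact in $\cD_+$. By \eqref{small}, for each $j$ the laws $\nu^k_{t_{j,k}}$ are therefore tight in $\cD_+$.

Take a subsequence in $k$ along which $t_{j,k}$ and $\nu^k_{t_{j,k}}$ converge for every $j$. By the joint continuity in Proposition \ref{htr}, $\nu_t^k$ converges for every $t>0$ to a law $\nu_t$ on $\cD_+$, and $\nu_{s+t}=\nu_sQ_t$. So there is a continuous Markov process $(D_t)_{t>0}$ with these marginals and with semigroup $(Q_t)$. It satisfies \eqref{dual} on $(0,\infty)$, with $W$ built as in Proposition \ref{htr}.

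By \eqref{inter}, $\nu_t\Lambda=P_t(x,\cdot)$. Let $f\ge0$ be smooth and vanish only at $x$. The process $\Lambda(D_t,P_{1-t}f)$, $0<t\le1$, is a bounded continuous martingale, so it converges a.s.\ as $t\downarrow0$. Hence $\Lambda(D_t,f)$ converges a.s.\ as well: the same argument applies to $P_{s-t}f$ for every $s>0$, and $P_sf\to f$ uniformly as $s\downarrow0$. The limit is nonnegative and has mean $f(x)=0$. Thus $\Lambda(D_t,\cdot)\to\delta_x$ a.s.
\end{proof}

We turn to uniqueness. Let $\rho$ be the distance to $x$, and let $\BB_v$ be the ball centered at $x$ with $\mu(\BB_v)=v$. Let $\omega_n$ be the volume of the Euclidean unit ball, and put
$$c_x=w(x)\,\omega_n,\qquad r(v)=(v/c_x)^{1/n},\qquad I_x(v)=n\,c_x^{1/n}v^{1-1/n}.$$
Let $Y$ be $\sqrt2$ times a Bessel process of dimension $n+2$ starting from $0$.

\begin{lem}\label{round}
For every dual process starting from $x$, as $t\downarrow0$,
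$$\frac{r(V_t)}{\sqrt t}\to Y_1\ \text{ in law},\qquad\frac{\mu(D_t\sd\BB_{V_t})}{V_t}\to0\ \text{ in probability}.$$
\end{lem}

\begin{proof}
Isoperimetry forces the volume to grow at least as fast as that of a Euclidean ball. The second moment of $X_t$ forbids it to grow faster. We make these two bounds precise.

Put $r_t=r(V_t)$ and $\alpha_t=\int_0^tp_s^2\,I_x(V_s)^{-2}ds$. Since $r'=1/I_x$, equation \eqref{vol} gives
$$dr_t=\sqrt2\,\frac{p_t}{I_x(V_t)}\,dW_t+\frac{n+1}{r_t}\,d\alpha_t .$$
Apply It\^o's formula to the bounded process $r^2$ on $[s,t]$, localize, and let $s\downarrow0$. We get
\begin{equation}\label{r2}
\EE[r_t^2]=2(n+2)\,\EE[\alpha_t].
\end{equation}
In particular $\alpha_t$ is finite, and we can realize $Y$ so that $r_t=Y_{\alpha_t}$.

Aubin's inequality \cite{Aub} states that for every $\eta>0$, with norms taken for the Riemannian volume,
$$n\,\omega_n^{1/n}\|f\|_{n/(n-1)}\le(1+\eta)\|\nabla f\|_1+C_\eta\|f\|_1 .$$
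It extends to functions of bounded variation. For $f=w\un_{D_t}$ it gives
$$n\,\omega_n^{1/n}V_t^{1-1/n}\,\Lambda\big(D_t,w^{1/(n-1)}\big)^{1-1/n}\le(1+\eta)p_t+C_\eta'V_t .$$
Since $\Lambda(D_t,\cdot)\to\delta_x$ and $V_t\to0$, we deduce that $\liminf p_t/I_x(V_t)\ge1$. Hence
\begin{equation}\label{clock}
\liminf_{t\downarrow0}\alpha_t/t\ge1\quad\text{a.s.}
\end{equation}

For continuous $f$, \eqref{inter} gives $\EE\Lambda(D_t,f)=\lim_{s\downarrow0}\EE\Lambda(D_s,P_{t-s}f)=P_tf(x)$. Therefore
\begin{equation}\label{moments}
\EE\Lambda(D_t,\rho^2)=2nt+o(t),\qquad\EE\Lambda(D_t,\rho^4)=o(t).
\end{equation}
Among sets of volume $v$, the ball $\BB_v$ minimizes the mean of any increasing function of $\rho$. Also $\Lambda(\BB_v,\rho^2)\sim\frac n{n+2}r(v)^2$ as $v\downarrow0$. So for every $\eta>0$ there is $C''_\eta$ such that, for all $D\in\cD_+$,
$$(1-\eta)\frac n{n+2}\,r(\mu(D))^2\le\Lambda(D,\rho^2+C''_\eta\rho^4).$$
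With \eqref{r2} and \eqref{moments}, this yields $\limsup\EE[\alpha_t]/t\le1$. Together with \eqref{clock}, it shows that $\alpha_t/t\to1$ in $L^1$. The first claim follows from the scaling and the continuity of $Y$.

Let $\rho_t\sim r_t$ be the radius of $\BB_{V_t}$, and put
$$E_t=\Lambda(D_t,\rho^2)-\Lambda(\BB_{V_t},\rho^2)=\frac1{V_t}\int_{D_t\sd\BB_{V_t}}|\rho^2-\rho_t^2|\,d\mu .$$
By the first claim and Fatou's lemma, $\liminf t^{-1}\EE\Lambda(\BB_{V_t},\rho^2)\ge\frac n{n+2}\EE[Y_1^2]=2n$. So $\EE[E_t]=o(t)$ by \eqref{moments}. For $\eta\in(0,1)$,
$$\frac{\mu(D_t\sd\BB_{V_t})}{V_t}\le\frac{E_t}{\eta\rho_t^2}+\frac{\mu(|\rho^2-\rho_t^2|\le\eta\rho_t^2)}{V_t}.$$
The first term tends to $0$ in probability. The second tends to $(1+\eta)^{n/2}-(1-\eta)^{n/2}$. Let $\eta\downarrow0$.
\end{proof}

\begin{pro}\label{uniq}
All dual processes starting from $x$ have the same law.
\end{pro}

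\begin{proof}
Let $(D_t)$ and $(D_t')$ be two of them. By Lemma \ref{round}, $s^{-n/2}V_s$ and $s^{-n/2}V_s'$ have the same limit law, carried by $(0,\infty)$. For each $s$ we can thus couple $D_s$ and $D_s'$ so that $V_s'/V_s\to1$ in probability as $s\downarrow0$. By the second part of the lemma, $\mu(D_s\sd D_s')/V_s\to0$ in probability.

Fix $t_1,\dots,t_m>0$ and a bounded Lipschitz $F$. Apply the Markov property at a time $s<\min t_i$, and then \eqref{stab}. The two expectations of $F(D_{t_1},\dots,D_{t_m})$ differ by at most
$$\EE\Big[\min\Big(2\|F\|_\infty,\ C_F\frac{\mu(D_s\sd D_s')}{V_s}\Big)\Big],$$
which tends to $0$ with $s$.
\end{proof}

Propositions \ref{htr}, \ref{exist} and \ref{uniq} prove item 1 of Theorem \ref{main}. We write $Q_t(\{x\},\cdot)=\nu_t$, so that \eqref{inter} also holds at points.

\subsection{Coupling and strong stationary time}

\begin{proof}[Proof of items 3 and 4 of Theorem \ref{main}]
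We use the coupling of \cite{DF} on a grid of mesh $h=2^{-k}$, and let $h\downarrow0$. By \eqref{inter}, there is a Markov kernel $K_h$ such that
$$Q_h(D,dD')\,\Lambda(D',dy)=(\Lambda P_h)(D,dy)\,K_h(D,y,dD').$$
Let $X$ be an $L$-diffusion with initial law $\Lambda(D_0,\cdot)$, and put $D^h_0=D_0$. Using independent randomness, draw $D^h_{(j+1)h}$ with law $K_h(D^h_{jh},X_{(j+1)h},\cdot)$. By induction, $(D^h_{jh})_j$ is a Markov chain with kernel $Q_h$, and the law of $X_{jh}$ given $D_0^h,\dots,D^h_{jh}$ is $\Lambda(D^h_{jh},\cdot)$. Complete $D^h$ between the grid times with the conditional law of the dual process given these values, again with independent randomness.

The process $Z^h_t=\Lambda(D^h_t,\cdot)$ is continuous on $\RR_+$, with values in the probability measures on $M$. The laws of $X$ and of $Z^h$ do not depend on $h$. So $(X,Z^h)$ converges in law, along a subsequence, to a pair $(X,Z)$ with the same marginals. The map $\Lambda$ is continuous and injective on $\cD_+$, and so has a Borel inverse. Hence $Z_t=\Lambda(D_t,\cdot)$ for a process $(D_t)$ which has the dual law and generates the same filtration as $Z$.

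Let $t_1,\dots,t_m\le t$ be dyadic, let $s\ge0$, and let $f,F,G$ be bounded and continuous. The identities
\begin{align}
\EE\big[F\big((Z_{t_i})_i\big)\,f(X_t)\big]&=\EE\big[F\big((Z_{t_i})_i\big)\,Z_t(f)\big],\label{c1}\\
\EE\big[G\big((X_{t_i},Z_{t_i})_i\big)\,f(X_{t+s})\big]&=\EE\big[G\big((X_{t_i},Z_{t_i})_i\big)\,P_sf(X_t)\big]\label{c2}
\end{align}
hold for $(X,Z^h)$ when $h$ is small. They pass to the limit, and extend to all times by continuity of the paths.

By \eqref{c2}, $X$ is Markovian in the joint filtration. In particular, $D_{[0,t]}$ depends on $X$ only through $X_{[0,t]}$. Since $(P_t)$ is Feller, $X$ is strong Markov in this filtration.

Identity \eqref{c1} is item 3 at deterministic times, hence at stopping times with countably many values. A general finite stopping time is a decreasing limit of such times, and both $X$ and $Z$ are continuous. This proves item 3.

By Proposition \ref{pitman}, $\tau$ is finite and satisfies the announced bound. Item 3 with $T=\tau$ shows that $X_\tau$ has law $\mu$ and is independent of $\tau$. This proves item 4. For $f\ge0$, the strong Markov property then gives
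$$\EE f(X_t)\ge\EE[\un_{\{\tau\le t\}}P_{t-\tau}f(X_\tau)]=\mu(f)\,\PP[\tau\le t],$$
which is \eqref{sep}.
\end{proof}

\subsection{Comparison with the sphere}

\begin{proof}[Proof of item 5 of Theorem \ref{main}]
If $\Ric\ge n-1$, the L\'evy--Gromov inequality \cite[Appendix C]{Gro} states that $I\ge I_{\mathbb S^n}$, where both volumes are normalized. By \eqref{tau},
$$\tau\le\int_0^{T_1}\frac{d\theta}{2I_{\mathbb S^n}(R_\theta)^2}.$$
By the strong Markov property of $R$, the right side is stochastically largest when $R_0=0$. On the sphere, the ball-valued process of \cite{CP} is a dual process starting from a point. It satisfies $p_t=I_{\mathbb S^n}(V_t)$, so the first bound of \eqref{tau} is an equality for it. Hence, for $R_0=0$, the right side has the law of $\tau_{\mathbb S^n}$.
\end{proof}

It is proved in \cite{CP} that $\PP[\tau_{\mathbb S^n}>(\ln n+c)/n]\to1-e^{-e^{-c}}$ for every $c\in\RR$. This Gumbel profile is therefore extremal.

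\begin{cor}
For each $n\ge2$, let $M^n$ be a compact connected manifold of dimension $n$ with $\Ric\ge n-1$. Let $X^n$ be its $\Delta$-diffusion starting from any point, and let $\tau_n$ be the covering time of the dual process. For all $c\in\RR$, with $t_n=(\ln n+c)/n$,
$$\limsup_{n\to\infty}\fs(\cL(X^n_{t_n}),\mu_{M^n})\le\limsup_{n\to\infty}\PP[\tau_n>t_n]\le1-e^{-e^{-c}} .$$
\end{cor}

\begin{rem}
The bound on the separation alone can also be reached by symmetrization of the heat equation, as in \cite{BG}. The new statement is the one on $\tau_n$. On spheres and projective spaces, \eqref{sep} is an equality for the covering time \cite{CP}. We do not claim this on a general manifold.
\end{rem}

\end{document}
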